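\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial_\theta}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Exponentially long-lived dispersion-managed solitons\\ in a Korteweg--de Vries system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pulsating solitary waves of the Korteweg--de Vries equation with periodic, sign-changing dispersion were found numerically by Clarke, Malomed and Grimshaw. We first prove that their averaged equation has solitary waves for every momentum $P$ and every mean dispersion $D_1\ge0$. We then treat the full, non-averaged equation with a piecewise-constant dispersion map and small $P$. For $D_1=0$, the set of ground states is orbitally stable in $L^2$, under perturbations of fixed relative size, for $\exp(aP^{-1/2})$ periods. For $D_1\ge-P$, provided that the dispersion does not vanish on any step, we construct a wave which repeats itself up to a translation and an exponentially small error for at least $\exp(aP^{-1/8})$ periods. No nondegeneracy of the wave is assumed.
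\end{abstract}

\noindent\textbf{A long wave in a periodically modulated waveguide can form a pulse that broadens and recompresses in every period. Such a pulse resonates with short linear waves, so that neither averaging nor a simulation of finite length decides how long it survives. We show that, for a stepwise modulation, small pulses survive for exponentially many periods. This holds from the dispersion-dominated regime to that of ordinary solitons, and even for slightly negative mean dispersion.}

\bigskip\hrule\bigskip

\section{Introduction and formulation of the problem}

Clarke, Malomed and Grimshaw \cite{CMG} proposed the model
\begin{equation}
u_\chi+6uu_\theta+D(\chi)u_{\theta\theta\theta}=0,\qquad D=D_0(\chi)+D_1,\qquad\theta\in\mathbb R. \label{kdv}
\end{equation}
Here $D_0$ is bounded and has period $1$ and zero mean, and $D_1$ is constant. The momentum $P=\int u^2d\theta$ is conserved, but the Hamiltonian is not. They derived an averaged equation by a formal expansion, solved it numerically, and followed its solutions under Eq.~(\ref{kdv}) for $400$ periods. Stable pulses appeared in a ``dispersion-dominated'' region at small $D_1$ and in an ``ordinary'' region at larger $D_1$. Pulses of positive polarity were found only for $D_1\ge0$.

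Later work on this model has addressed numerical integrators \cite{HZ} and the Cauchy problem for irregular modulations \cite{CGLLO,GGLO}. We know of no proof that the pulses exist or are stable. More is known for the dispersion-managed nonlinear Schr\"odinger equation. Its averaged form has ground states \cite{ZGJT,Kunze,CHL}, averaging is justified on the slow scale \cite{ZGJT}, and radiation through parametric resonance is analyzed in \cite{PY}. In Eq.~(\ref{kdv}) the slow scale is $P^{-1/2}$ periods, and our aim is to go exponentially far beyond it. The obstacles are the derivative in the nonlinearity, the resonances at large wavenumbers, and the lack of any nondegeneracy result for the pulse.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(\mathbb R)$, and $\|\cdot\|_-$ for the norm of $H^{-1/2}$. The Fourier transform is unitary, multipliers are denoted by their symbols, and ``spectrum'' of a function means the support of its transform. Thus $T_r=e^{irk^3}$ is the Airy group and $\tau_c=e^{-ick}$ is translation by $c$. We let $\Pi_I$ be the projection on $k\in I$, and put $\Pi_K=\Pi_{[-K,K]}$ and $L^2_K=\Pi_KL^2$. Define
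\[
W(\chi)=\int_0^\chi D_0,\qquad V(\xi)=\int_0^1e^{i\xi W(\chi)}d\chi,
\]
and, for real $f$,
\[
N_S(f)=\int_0^1\!\!\int(T_{SW(\chi)}f)^3d\theta\,d\chi,\qquad E_{S,d}(f)=N_S(f)-\frac d2\|f'\|^2,\qquad N=N_1 .
\]
A \emph{ground state} is a maximizer of $E_{S,d}$ on the sphere $\|f\|=1$.

\begin{theorem}\label{t1}
Suppose that $d>0$ and $S\ge0$, or that $d=0$, $S>0$ and $|V(\xi)|\le C(1+|\xi|)^{-\rho}$ for some $\rho>1/6$. Then every maximizing sequence has a subsequence of translates converging in $L^2$ to a ground state. Each ground state satisfies, for some $c>0$,
\begin{equation}
(c+dk^2)\hat f(k)=\frac3{\sqrt{2\pi}}\int V\big(3Skk'(k'-k)\big)\hat f(k')\hat f(k-k')\,dk'. \label{steady}
\end{equation}
\end{theorem}

Put $\e=P^{1/2}$. With $S=1$ and $d=D_1/\e$, the function $\e f$ solves the integral equation of \cite{CMG} and has momentum $P$. Both maps used there are covered: $\rho=1$ for the step map, and $\rho=1/2$ for the harmonic one, whose kernel is a Bessel function.

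For the full equation we assume that $D_0$ has finitely many constant steps per period, and that for a fixed $\gamma>0$
\begin{equation}
\gamma\le|D_0(\chi)|\le\gamma^{-1},\qquad\gamma\le|D_0(\chi)+D_1|\le\gamma^{-1}. \label{step}
\end{equation}
For the map $D_0=\pm1/2$ of \cite{CMG}, this allows any compact range of $D_1$ that avoids $\pm1/2$. On each step, a solution means the usual $L^2$ solution of the KdV equation \cite{KPV}. From now on the positive constants $a$ and $C$ depend only on $D_0$ and $\gamma$, and may change from line to line.

\begin{theorem}\label{t2}
Let $D_1=0$, and let $\mathcal G$ be the set of ground states of $N$. For every $\eta>0$ there is $\delta>0$ such that, if $0<\e=\|u(0)\|\le\delta$ and $\operatorname{dist}_{L^2}(u(0)/\e,\mathcal G)\le\delta$, then
\[
\operatorname{dist}_{L^2}\big(T_{-W(\chi)}u(\chi)/\e,\ \mathcal G\big)\le\eta\qquad\text{for }0\le\chi\le e^{a/\e}.
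\]
\end{theorem}

For general $D_1$, define an inverse width $\kappa$ and an exponent $\Lambda$ by
\begin{equation}
\begin{array}{lll}
\kappa=1,&\Lambda=\min\{P^{-1/2},|D_1|^{-1/4}\},&\text{if }-P\le D_1\le P^{1/2},\\[2pt]
\kappa=(\e/D_1)^{2/3},\quad&\Lambda=(D_1/P)^{1/4},&\text{if }D_1\ge P^{1/2}.
\end{array}\label{Lam}
\end{equation}
In all cases $\Lambda\ge P^{-1/8}$. Put $S=\kappa^3$ and $d=\min\{1,D_1/\e\}$.

\begin{theorem}\label{t3}
There is $P_0>0$ with the following property. For $0<P<P_0$ and every $D_1\ge-P$ satisfying (\ref{step}), there are a real profile $\phi=\e\kappa^{1/2}f(\kappa\theta)$, with $\|f\|=1$, and a speed $c$, with $C^{-1}\le c/(\e\kappa^{1/2})\le C$, such that:

(i) Let $u_\phi$ be the solution with datum $\phi$. If $e^{-a\Lambda}\le\delta\le\e$ and $\|u(0)-\phi\|\le\delta\e$, then
\[
\|u(n+\chi)-\tau_{nc}u_\phi(\chi)\|\le C\e\,\delta^{1/4}
\]
for $0\le\chi\le1$ and all integers $0\le n\le(\e/\delta)^{1/10}$.

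(ii) $\|e^{a|k|}f\|\le3$. Along any sequence with $P\to0$ and $(S,d)\to(S_*,d_*)$, a subsequence of translates of $f$ converges in $L^2$ to a ground state of $E_{S_*,d_*}$.
\end{theorem}

Taking $\delta=e^{-a\Lambda}$ shows that $u_\phi$ repeats itself, up to a translation and an exponentially small error, for $e^{a\Lambda/11}$ periods. Within a period it pulsates as $T_{W(\chi)+D_1\chi}\phi+O(\e^2)$. When $S_*=0$, the limiting shape is the ordinary $\mathrm{sech}^2$ soliton.

Section 2 treats the averaged equation. In section 3 we construct an almost conserved Hamiltonian and prove Theorem \ref{t2}. The wave of Theorem \ref{t3} is constructed in section 4, and its stability is proved in section 5. Section 6 contains the conclusions, and the Appendix the estimates over one period.

\section{Solitary waves of the averaged equation}

We prove Theorem \ref{t1} by concentration compactness, as was done for the Schr\"odinger case in \cite{ZGJT,CHL}. Here constants may depend on $S$ and $d$. Let $E_*$ be the supremum of $E_{S,d}$ on the sphere.

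Take a band-limited $g$ with $\|g\|=1$ and $\int g^3>0$, and put $f_0=\lambda^{1/2}g(\lambda\theta)$. Then
\begin{equation}
E_{S,d}(f_0)=\lambda^{1/2}N_{S\lambda^3}(g)-\tfrac12d\lambda^2\|g'\|^2 . \label{trial}
\end{equation}
For a small fixed $\lambda$ this has a positive lower bound, uniformly for $S$ and $d$ bounded above. Hence $E_*>0$.

If $d>0$, the inequality $\|v\|_\infty^2\le\|v\|\|v'\|$ gives
\begin{equation}
N_S(f)\le\|f'\|^{1/2}\qquad(\|f\|=1). \label{GN}
\end{equation}
So $E_*<\infty$, and maximizing sequences are bounded in $H^1$. Also $|N_S(f)-N_S(\Pi_Rf)|\le CR^{-1}\|f\|_{H^1}^3$.

If $d=0$, we may assume $\rho<1/2$ and use
\[
N_S(f)=\frac1{\sqrt{2\pi}}\iint_{k_1+k_2+k_3=0}V(3Sk_1k_2k_3)\hat f(k_1)\hat f(k_2)\hat f(k_3)\,dk_1dk_3 .
\]
By symmetry, take $|k_3|$ to be the largest modulus. Then $|k_1k_2k_3|\ge k_3^2\min(|k_1|,|k_2|)/2$, so that in this region
\[
\int|V|^2dk_1\le C\int_0^{|k_3|}(1+k_3^2y)^{-2\rho}dy\le C(1+|k_3|)^{1-6\rho}.
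\]
The Cauchy--Schwarz inequality, first in $k_1$ and then in $k_3$, gives
\[
|N_S(f)-N_S(\Pi_Rf)|\le C(1+R)^{1/2-3\rho}\|f\|^3,\qquad R\ge0 .
\]
In particular $N_S$ is a bounded cubic form on $L^2$.

Let $f_n$ be a maximizing sequence. In both cases $N_S(\Pi_Rf_n)\ge E_*/2$ for a fixed large $R$ and all large $n$. Hence $|T_{r_n}\Pi_Rf_n(\theta_n)|\ge E_*/4$ for some points $\theta_n$ and a bounded sequence $r_n$. Translate so that $\theta_n=0$, and pass to a subsequence with $r_n\to r$ and $f_n\rightharpoonup f$. Then $T_r\Pi_Rf(0)\ne0$, so $f\ne0$.

Put $v_n=f_n-f$. For fixed $R$ and $\chi$, the functions $T_{SW(\chi)}\Pi_Rv_n$ tend to zero pointwise, and are uniformly bounded in $L^2\cap L^\infty$. They and their squares therefore tend weakly to zero in $L^2$. By dominated convergence in $\chi$, the cross terms in $N_S(\Pi_Rf+\Pi_Rv_n)$ vanish in the limit. Letting $R\to\infty$, we obtain
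\[
E_{S,d}(f_n)=E_{S,d}(f)+E_{S,d}(v_n)+o(1).
\]
Since $d\ge0$, homogeneity gives $E_{S,d}(v)\le E_*\|v\|^3$ for $\|v\|\le1$. With $y=\|f\|^2>0$, it follows that $1\le y^{3/2}+(1-y)^{3/2}$. Thus $y=1$, the convergence is strong, and $f$ is a maximizer. Equation (\ref{steady}) is its Euler--Lagrange equation, and $c=2E_*+N_S(f)>0$. This proves Theorem \ref{t1}.

\section{The period map and zero mean dispersion}

Let $\Phi$ be the map $u(0)\mapsto u(1)$ for Eq.~(\ref{kdv}). For $K<\infty$, let $\Phi^\mu$ be the period map of the equation
\begin{equation}
u_\chi+D_0u_{\theta\theta\theta}+\mu\big[D_1u_{\theta\theta\theta}+3\Pi_K\p(u^2)\big]=0 \label{gal}
\end{equation}
on $L^2_K$, with $\mu$ complex. Write $\Phi_K$ for the case $\mu=1$, and put $\Phi_\infty=\Phi$ and $\|u\|_\sigma=\|e^{\sigma|k|}u\|$. The next lemma is proved in the Appendix. Its data are complex unless stated otherwise.

\begin{lemma}\label{l1}
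There is $\e_1>0$ such that the following hold, uniformly in $K$ and $\sigma\ge0$.

(a) On the ball $\|u\|_\sigma<\e_1$ of $L^2_K$, $K\le\infty$, the map $\Phi_K=T_{D_1}+F_K$ is analytic, and
\[
\|F_K(u)\|_\sigma\le C\|u\|_\sigma^2,\qquad e^{\sigma|k|}|\widehat{F_K(u)}(k)|\le C|k|\,\|u\|_\sigma^2 .
\]
For $0\le\chi\le1$ the solution is Lipschitz in its datum, and within $C\|u\|^2$ of the linear solution. The map $\Phi$ is also analytic and bounded on the ball $\|u\|_-<\e_1$ of $H^{-1/2}$.

(b) On the first of these balls, $\|\Phi(u)-\Phi_K(u)\|\le Ce^{-\sigma K}\|u\|_\sigma^2$. For small real data both maps preserve the $L^2$ norm, and $\Phi_K^n(\Pi_Ku)\to\Phi^n(u)$ as $K\to\infty$.

(c) Let $\e+|D_1|K^3\le h$. For $|\mu|h\le\e_1$ and $\|u\|\le4\e$, we have $\Phi^\mu(u)=T_{\mu D_1}u+\p G^\mu(u)$, with $G^\mu(u)$ analytic in $(\mu,u)$ and $\|G^\mu(u)\|_{H^1}\le C|\mu|\e^2$.

(d) Let $\phi$ be real, with $\|\phi\|_\sigma\le3\e<\e_1$. For every bounded real $g(k)$ with Lipschitz constant at most $\sigma$,
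\[
\|e^g(\Phi'(\phi)-T_{D_1})e^{-g}w\|_-\le C_0\e\|w\|_- .
\]
For $\ell>0$ put $\tn w^2=\int|\hat w|^2dk/\max(|k|,\ell)$. If the spectrum of $w$ lies in $k\ge2\ell$, or in $k\le-2\ell$, then
\[
\big|\,\tn{\Phi'(\phi)w}-\tn w\,\big|\le C(1+\ell^{-1/2})e^{-\sigma\ell}\|w\|_- .
\]
\end{lemma}

Near-identity symplectic maps are exponentially close to Hamiltonian flows \cite{Neishtadt,BG}. We need a version that is uniform in $K$, and obtain it by the discrete averaging method of Gelfreich and Vieiro \cite{GV}. Gradients are taken in $L^2_K$ and extended analytically.

\begin{lemma}\label{l2}
Let $K<\infty$ and $\e+|D_1|K^3\le h$, with $h$ small. There is a real, translation-invariant polynomial on $L^2_K$,
\[
H(u)=N(u)-\tfrac12D_1\|u_\theta\|^2+R(u),\qquad R(0)=0,
\]
such that $\|\nabla N\|_{H^1}\le C\e^2$ and $\|\nabla R\|_{H^1}\le Ch\e^2$ on the complex ball $\|u\|\le3\e$. The time-one map $\Theta$ of $u_\chi=-\p\nabla H(u)$ satisfies
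\[
\|\Theta(u)-\Phi_K(u)\|\le C\e\,e^{-a/h}\qquad\text{on the complex ball }\|u\|\le2\e .
\]
\end{lemma}

\noindent\emph{Proof.} In the variable $v=T_{-W(\chi)}u$, Eq.~(\ref{gal}) reads $v_\chi=-\mu\p\nabla\mathcal H_\chi(v)$, where
\[
\mathcal H_\chi(v)=\int\big[(T_{W(\chi)}v)^3-\tfrac12D_1v_\theta^2\big]d\theta .
\]
The period map is unchanged, since $W(1)=0$, and the vector field is a bounded polynomial on $L^2_K$. Consider composition with $\Phi^\mu$ as a formal series in $\mu$ acting on polynomials. By the Magnus expansion \cite{Magnus}, the coefficients of its logarithm are integrals of iterated commutators of these Hamiltonian fields. The logarithm is therefore the derivative along $-\sum_{n\ge1}\mu^n\p\nabla H_n$, where $H_n$ is an integral of iterated Poisson brackets of the $\mathcal H_\chi$. Each $H_n$ is a real, translation-invariant polynomial vanishing at zero, and $H_1=N-\frac12D_1\|u_\theta\|^2$.

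The series for $\log(1+x)$ shows, on the other hand, that $-\p\nabla H_n(u)$ is the coefficient of $\mu^n$ in
\begin{equation}
\sum_{j=1}^n\frac{(-1)^{j-1}}j\sum_{i=0}^j(-1)^{j-i}\binom ji(\Phi^\mu)^i(u). \label{log}
\end{equation}
Let $\|u\|\le3\e$ and $|\mu|\le a_1/(nh)$, with $a_1$ small. By Lemma \ref{l1}(c), each application of $\Phi^\mu$ moves a point by at most $C|\mu|h\e$. The first $n$ iterates thus stay in the ball of radius $4\e$, and
\[
(\Phi^\mu)^i(u)=T_{i\mu D_1}u+\p G_i,\qquad\|G_i\|_{H^1}\le Ci|\mu|\e^2\le C\e^2/h .
\]
The terms $T_{i\mu D_1}u$ contribute $-\mu D_1u_{\theta\theta\theta}+O(\mu^{n+1})$ to (\ref{log}), which accounts exactly for the quadratic part of $H_1$. The moduli of the numerical coefficients in (\ref{log}) sum to at most $2^{n+1}$. Since $\p$ is injective, Cauchy's estimate in $\mu$ gives $\|\nabla N\|_{H^1}\le C\e^2$ and
\[
\|\nabla H_n\|_{H^1}\le\e^2h^{-1}(C_1nh)^n,\qquad n\ge2 .
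\]
Let $m=\lfloor1/(6C_1h)\rfloor$ and $H^\mu=\sum_{n\le m}\mu^nH_n$. For $|\mu|\le3$,
\[
\|\nabla(H^\mu-\mu H_1)\|_{H^1}\le C\e^2h\sum_{n\ge2}n^22^{-n}\le Ch\e^2 .
\]
The field $\p\nabla H^\mu$ is then $O(h\e)$, so its time-one map $\Theta^\mu$ is defined for $\|u\|\le2\e$. The function $\Theta^\mu(u)-\Phi^\mu(u)$ is analytic and $O(\e)$ in $|\mu|\le3$, and is $O(\mu^{m+1})$ at zero. By the Schwarz lemma it is at most $C\e3^{-m}$ at $\mu=1$. We take $H=H^{\mu}$ with $\mu=1$. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{t2}.} As $D_1=0$, we can take $h=\e$ for every $K$. Since $H\circ\Theta=H$, Lemma \ref{l2} gives $|H(\Phi_Ku)-H(u)|\le C\e^3e^{-a/\e}$ on the real ball $\|u\|\le\e$, which is invariant. Also $|H-N|\le C\e^4$ there. Sum over $n$ periods and let $K\to\infty$, using Lemma \ref{l1}(b). With a smaller $a$, this yields
\[
|N(u(n))-N(u(0))|\le C\e^4,\qquad0\le n\le e^{a/\e}.
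\]
Hence $N(u(n)/\e)\ge E_*-C\delta$. By Theorem \ref{t1}, $u(n)/\e$ is within $\eta/2$ of $\mathcal G$ if $\delta$ is small. Lemma \ref{l1}(a) covers non-integer $\chi$. \hfill$\square$

\medskip
The use of a modified energy to control a soliton is familiar from the analysis of numerical schemes \cite{BFG}.

\section{Effects of mean dispersion}

For $D_1\ne0$, the map $\Phi$ is not close to the identity, and a finite cutoff is needed. Balancing such a cutoff against the averaging error is an idea of \cite{MS}. We put
\[
K=b\kappa\Lambda,\qquad h=2/\Lambda,
\]
where the constant $b<1$ will be small. For small $\e$, definition (\ref{Lam}) gives
\begin{equation}
\e+|D_1|K^3\le h\le C\e^{1/6}\kappa^{1/2},\qquad b\e^{1/6}/C\le K\le b/\e, \label{par}
\end{equation}
and $|D_1|K^2\le b^2\e$ if $D_1<0$. Since $\Lambda\ge\e^{-1/4}$, powers of $\e$ and $K$ can be absorbed into $e^{-a\Lambda}$ by decreasing $a$.

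Let $H$ be given by Lemma \ref{l2}, and let $\zeta=e^{-\Lambda}$. There is a real $\phi\in L^2_K$, with $\|\phi\|=\e$, at which $H$ is within $\zeta$ of its supremum on this sphere, and
\begin{equation}
\|c\phi-\nabla H(\phi)\|\le\zeta,\qquad\langle Lw,w\rangle\ge-\zeta\|w\|^2\quad\text{for real }w\perp\phi. \label{almost}
\end{equation}
Here $c=\langle\nabla H(\phi),\phi\rangle/\e^2$ and $L=c-H''(\phi)$. Indeed, take $w\perp\phi$ with $\|w\|=\e$, and put $y(t)=H(\phi\cos t+w\sin t)$. The derivatives of $y$ are bounded independently of $\phi$ and $w$, while $y'(0)=\langle\nabla H(\phi),w\rangle$ and $y''(0)=-\langle Lw,w\rangle$. By Taylor's formula, (\ref{almost}) holds for every $\phi$ far enough along a maximizing sequence.

\paragraph{The speed.} Write $\phi=\e\kappa^{1/2}f(\kappa\theta)$. By scaling and (\ref{par}),
\begin{equation}
\frac{H(\phi)}{\e^3\kappa^{1/2}}=E_{S,d}(f)+O(\e^{1/6}),\qquad\frac c{\e\kappa^{1/2}}=2E_{S,d}(f)+N_S(f)+O(\e^{1/6}). \label{scale}
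\end{equation}
The first formula holds at every point of the sphere. Comparison with (\ref{trial}) gives $E_{S,d}(f)\ge a_0>0$, with $a_0$ independent of $b$. If $d<0$, then $|d|\|f'\|^2\le b^2$. So in all cases $N_S(f)\ge a_0/2$ for small $b$.

Moreover $N_S(f)\le C$. If $S=1$, this follows from section 2. Otherwise $d=1$, and it follows from $\frac12\|f'\|^2\le N_S(f)\le\|f'\|^{1/2}$. This proves the bounds on $c$, with constants independent of $b$. By (\ref{GN}), also $\|\phi_\theta\|\ge\e\kappa/C$.

Cauchy's estimate gives $\|(N+R)''\|\le C\e$ on the ball of radius $2\e$. We can therefore fix $b$ so small that, for small $\e$,
\begin{equation}
K\|c-H''(u)\|\le\tfrac12\qquad(\|u\|\le2\e), \label{KL}
\end{equation}
and so that $\omega(k)=ck+D_1k^3$ satisfies
\begin{equation}
|\omega|\le1,\qquad\omega'\ge c/2+3\max(D_1,0)k^2\qquad(|k|\le K). \label{om}
\end{equation}

In the frame moving with speed $c$, the flow of $H$ is $v_\chi=\p(cv-\nabla H(v))$. By (\ref{almost}) and (\ref{KL}), the orbit of $\phi$ moves by at most $CK\zeta$ in unit time. Lemma \ref{l2}, with Cauchy's estimate for the derivatives, now gives
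\begin{equation}
\tau_{-c}\Phi_K(\phi)=\phi+r_K,\qquad\|r_K\|+\|\tau_{-c}\Phi_K'(\phi)-e^{\p L}\|\le e^{-a\Lambda}. \label{res}
\end{equation}

\paragraph{Decay of the spectrum.} From (\ref{res}),
\[
|e^{i\omega}-1|\,|\hat\phi|\le|\widehat{F_K(\phi)}|+|\hat r_K|,
\]
and $|e^{i\omega}-1|\ge|\omega|/2$ for $|k|\le K$. Let $M$ be a large constant, let $0\le\sigma\le1/(M\kappa)$, and put $y(\sigma)=\|\phi\|_\sigma/\e$. Suppose that $y(\sigma)\le4$.

The wavenumbers $|k|\le M\kappa$ contribute at most $e$ to $y$. On the remaining ones, $r_K$ contributes $o(1)$ as $\e\to0$, since $\sigma K\le b\Lambda/M$. If $\kappa=1$, the first bound of Lemma \ref{l1}(a) shows that $F_K$ contributes at most $C\e/(cM)\le C/M$. If $\kappa<1$, the second bound shows that it contributes at most
\[
C\e\Big(\int_{|k|>M\kappa}\frac{dk}{D_1^2k^4}\Big)^{1/2}\le\frac{C\e}{D_1(M\kappa)^{3/2}}=CM^{-3/2}.
\]
Thus $y(\sigma)\le3$ for large $M$. Since $y$ is continuous and $y(0)=1$, we conclude that
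\begin{equation}
\|\phi\|_\sigma\le3\e,\qquad\sigma=1/(M\kappa). \label{decay}
\end{equation}
We keep this value of $\sigma$. Note that $\sigma K=b\Lambda/M$.

\paragraph{Proof of Theorem \ref{t3}(ii).} The stated bound on $f$ is (\ref{decay}). It makes $f$ bounded in $H^4$, so that $E_{S,d}(f)-E_{S_*,d_*}(f)\to0$. By (\ref{scale}), $E_{S,d}(f)\ge E_{S,d}(g)-o(1)$ for each fixed band-limited $g$ of unit norm. By density, the profiles form a maximizing sequence for $E_{S_*,d_*}$. Either $d_*=1$, or $S_*=1$ and $d_*\ge0$, so Theorem \ref{t1} applies. \hfill$\square$

\section{Stability of the pulsating wave}

Let $\Psi=\tau_{-c}\Phi$ and $U=\Psi'(\phi)=e^{i\omega(k)}+B$. By (\ref{res}), (\ref{decay}) and Lemma \ref{l1}(b),
\begin{equation}
\Psi(\phi)=\phi+r,\qquad\|r\|\le e^{-a\Lambda}. \label{r}
\end{equation}
The main point is to show that the powers of $U$ grow only polynomially, although $\omega(k)$ crosses multiples of $2\pi$ at large $k$.

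\begin{lemma}\label{l3}
There is a bounded operator $A$ on $L^2_K$ such that $\|e^{tA}\|\le(1+t)^3$ for $t\ge0$, and $\|(U-e^A)w\|\le e^{-a\Lambda}\|w\|$ for $w\in L^2_{K/2}$.
\end{lemma}

\noindent\emph{Proof.} Translation invariance gives $L\phi_\theta=\p(c\phi-\nabla H(\phi))$, which has norm at most $K\zeta$. Let $Q$ project orthogonally onto $\phi_\theta^\perp$, and put
\[
\tilde L=Q(L+\zeta)Q,\qquad A=\p\tilde L .
\]
The lower bound on $\|\phi_\theta\|$ gives $\|\tilde L-L\|\le e^{-a\Lambda}$, so that $\|\tilde L\|\le1/K$ and $\|A\|\le1$. Also $\tilde L\phi_\theta=0$. As $\phi_\theta\perp\phi$, (\ref{almost}) shows that the compression $L_0$ of $\tilde L$ to $\phi^\perp$ satisfies $0\le L_0\le1/K$.

Let $w$ be real and $y=e^{tA}Aw$. The range of $A$ is orthogonal to $\phi$, so $y\perp\phi$. The form $\langle\tilde Ly,y\rangle$ does not depend on $t$, whence
\[
\|L_0y\|^2\le K^{-1}\langle\tilde Ly,y\rangle\le K^{-2}\|w\|^2 .
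\]
Now $\tilde Ly-L_0y$ is a multiple of $\phi$, and $A\phi_\theta=0$. Therefore $A^2y=A\p L_0y$ has norm at most $\|w\|$. This is the third derivative of $e^{tA}w$, and Taylor's formula gives the first claim. It extends to complex $w$.

For $w\in L^2_{K/2}$, Cauchy's estimate in Lemma \ref{l1}(b) gives
\[
\|(\Phi'(\phi)-\Phi_K'(\phi))w\|\le Ce^{-\sigma K}\|w\|_\sigma\le Ce^{-\sigma K/2}\|w\|.
\]
Together with (\ref{res}), this proves the second claim. \hfill$\square$

\begin{lemma}\label{l4}
On $H^{-1/2}$, $\|U^n\|\le C\e^{-1/2}n^4$ for $1\le n\le e^{a\Lambda}$.
\end{lemma}

\noindent\emph{Proof.} Let $|z|=1+\eta$, with $0<\eta\le1$, and let $(U-z)w=p$. We cut $w$ inside a band of wavenumbers that is not resonant with $z$, and estimate the pieces separately.

\emph{Choice of the band.} By (\ref{om}), the gap $\omega(3K/10)-\omega(K/5)$ is at least $(cK+\max(D_1,0)K^3)/C$. Its ratio to $\e$ tends to infinity: if $\kappa=1$ then $cK/\e\ge\Lambda/C$, and if $\kappa<1$ then $D_1K^3/\e\ge\e^{-1/2}/C$. On one of the intervals $[K/10,K/5]$ and $[3K/10,2K/5]$, the function $\omega$ differs from $|\arg z|$ by at least half this gap. Call that interval $I$, and its midpoint $k_1$. On the band $J=\{|k|\in I\}$ we then have
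\[
|e^{i\omega(k)}-z|\ge(C_0+1)\e .
\]

\emph{Smallness inside the band.} We use exponential weights in the manner of Combes and Thomas \cite{CT}. Put $\ell=K/40$, $g=\sigma\min(\ell,\operatorname{dist}(k,J^c))$ and $v=e^gw$. Then $(e^{i\omega}-z)v=e^gp-e^gBe^{-g}v$. Since $v=w$ outside $J$, Lemma \ref{l1}(d) gives
\[
(C_0+1)\e\|\Pi_Jv\|_-\le e^{\sigma\ell}\|p\|_-+C_0\e\big(\|\Pi_Jv\|_-+\|w\|_-\big).
\]
Let $w_m$ be the part of $w$ in $||k|-k_1|\le\ell$, where $g=\sigma\ell$. It follows that
\begin{equation}
\|w_m\|_-\le\e^{-1}\|p\|_-+C_0e^{-\sigma\ell}\|w\|_- . \label{mid}
\end{equation}

\emph{Decoupling.} If two sets $I_1,I_2$ are at distance at least $\ell$, the weight $\sigma\min(\ell,\operatorname{dist}(k,I_2))$ in Lemma \ref{l1}(d) gives $\|\Pi_{I_1}B\Pi_{I_2}\|\le C_0\e e^{-\sigma\ell}$. Let $\Pi$ project onto one of the sets $|k|<k_1$, $k>k_1$, $k<-k_1$. Then
\[
(U-z)\Pi w=\Pi p+(1-\Pi)B\Pi w-\Pi B(1-\Pi)w .
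\]
In the last two terms, apply (\ref{mid}) to $w_m$ and the preceding bound to $w-w_m$. The three pieces $w_0,w_+,w_-$ of $w$ then satisfy
\begin{equation}
\|(U-z)w_j\|_-\le C\big(\|p\|_-+e^{-a\Lambda}\|w\|_-\big). \label{piece}
\end{equation}

\emph{Long waves.} By Lemma \ref{l3} and the Neumann series, $\|(e^A-z)^{-1}\|\le C\eta^{-4}$ on $L^2_K$. Since $w_0\in L^2_{K/2}$, the same lemma gives
\[
\|w_0\|\le C\eta^{-4}\big(\|\Pi_K(U-z)w_0\|+e^{-a\Lambda}\|w_0\|\big).
\]
By (\ref{par}), $\|\Pi_Kv\|\le C\e^{-1/2}\|v\|_-$ for every $v$.

\emph{Short waves.} The second part of Lemma \ref{l1}(d) gives
\[
\eta\,\tn{w_\pm}\le\tn{(U-z)w_\pm}+e^{-a\Lambda}\|w_\pm\|_- .
\]
By (\ref{par}), passing from $\tn\cdot$ to $\|\cdot\|_-$ on both sides costs at most a factor $C\e^{-1/2}$.

Combining these two estimates with (\ref{piece}), we obtain
\[
\|w\|_-\le C\e^{-1/2}\eta^{-4}\big(\|p\|_-+e^{-a\Lambda}\|w\|_-\big).
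\]
For $\eta\ge e^{-a\Lambda/5}$ the last term can be absorbed. As $\|U\|<2$, the operator $U$ has no approximate eigenvalue with $|z|\ge1+e^{-a\Lambda/5}$. A spectral point of largest modulus is always an approximate eigenvalue, so all such $z$ lie in the resolvent set, and $\|(U-z)^{-1}\|\le C\e^{-1/2}\eta^{-4}$ for these $\eta$. Cauchy's formula for $U^n$ on the circle $|z|=1+1/n$ completes the proof. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{t3}(i).} Choose the constant $a$ of the theorem so small that $\|r\|\le\delta\e$ in (\ref{r}), and that Lemma \ref{l4} covers all $n\le(\e/\delta)^{1/10}$. Fix such an $n\ge1$, and put $w_j=\tau_{-jc}u(j)-\phi$. By Lemma \ref{l1}(a),
\[
w_{j+1}=Uw_j+r+O(\|w_j\|_-^2)\qquad\text{in }H^{-1/2},
\]
as long as $\|w_j\|_-$ is small. Summing this recursion gives, for $j\le n$,
\[
\|w_j\|_-\le C_2\e^{-1/2}n^5\Big(\delta\e+\max_{i<j}\|w_i\|_-^2\Big).
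\]
Since $4C_2^2n^{10}\delta\le4C_2^2\e\le1$, induction yields
\[
\|w_j\|_-\le2C_2\e^{1/2}n^5\delta\le2C_2\e\delta^{1/2}.
\]
Conservation of momentum now recovers the $L^2$ norm. By (\ref{decay}), $\|\phi\|_{H^{1/2}}\le C\e$, and so
\[
\|w_n\|^2=\|u(0)\|^2-\e^2-2\langle\phi,w_n\rangle\le C\e^2\delta^{1/2}.
\]
The Lipschitz bound of Lemma \ref{l1}(a) covers $0\le\chi\le1$. \hfill$\square$

\section{Conclusions}

For step maps and small momentum, the pulses observed in \cite{CMG} survive in the full equation for exponentially many periods. At fixed $P$ and $D_1\ge0$, the exponent (\ref{Lam}) is smallest at $D_1=P^{1/2}$ and grows on either side. This agrees qualitatively with the two stable regions in the simulations. Long-lived pulses of the same polarity also exist for $-P\le D_1<0$.

Our results are lower bounds. We do not claim that $\Lambda$ is optimal, nor do we decide whether exactly periodic pulses exist. Exponentially long stability under perturbations of fixed relative size is proved only for $D_1=0$. For $D_1\ne0$, the guaranteed distance depends on the size of the perturbation, as in Theorem \ref{t3}(i). The harmonic map is covered only by Theorem \ref{t1}, and fifth-order dispersion is not treated.

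\appendix
\section{Estimates over one period}

We prove Lemma \ref{l1}. Let $X^{s,\beta}$ have the norm $\|(1+|k|)^s(1+|\lambda-k^3|)^\beta\tilde v(\lambda,k)\|_{L^2}$, where $\tilde v$ is the Fourier transform in both variables. Kenig, Ponce and Vega \cite{KPV} proved that for each $s\in(-3/4,0]$ there is $\beta\in(1/2,1)$ with
\[
\|\p(vw)\|_{X^{s,\beta-1}}\le C\|v\|_{X^{s,\beta}}\|w\|_{X^{s,\beta}}.
\]
We use $s=0$ and $s=-1/2$. On each step, the variable $D\chi$ turns the linear part of Eq.~(\ref{kdv}) into the Airy equation. Let $X$ and $Y$ be normed by the sums, over the steps, of the restriction norms of $X^{s,\beta}$ and $X^{s,\beta-1}$ in this variable. By (\ref{step}) and the standard linear estimates \cite{KPV}, solutions of $v_\chi+Dv_{\theta\theta\theta}=F$ on $[0,1]$ satisfy
\begin{equation}
\sup_\chi\|v(\chi)\|_{H^s}+\|v\|_Y\le C\|v\|_X,\qquad\|v\|_X\le C\big(\|v(0)\|_{H^s}+\|F\|_Y\big). \label{lin}
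\end{equation}
The first inequality holds for all $v\in X$. Bounded multipliers in $k$ act on $X$ and $Y$ with at most their supremum norm. The $X^{s,\beta}$ norms depend only on $|\tilde v|$. Hence, if $g$ has Lipschitz constant at most $\sigma$, the inequality $g(k_1+k_2)\le\sigma|k_1|+g(k_2)$ gives
\begin{equation}
\|e^g\p(vw)\|_Y\le C\|e^{\sigma|k|}v\|_X\|e^gw\|_X . \label{bil}
\end{equation}

(a) Take $g=\sigma|k|$. By (\ref{lin}) and (\ref{bil}), the Picard iteration converges for small data, with or without $\Pi_K$, and
\[
\|e^{\sigma|k|}u\|_X\le C\|e^{\sigma|k|}u(0)\|_{H^s}.
\]
The iterates are polynomials in the datum and do not depend on $s$ or $\sigma$. This gives analyticity, consistency between the spaces, and the norm bounds. The pointwise bound follows from Duhamel's formula and $e^{\sigma|k|}|\widehat{u^2}(k)|\le\|u\|_\sigma^2$.

(b) Subtracting the equations for the full and truncated solutions gives, with $s=0$,
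\[
\|u-u_K\|_X\le C\|u(0)-u_K(0)\|+C\|(1-\Pi_K)\p(u^2)\|_Y .
\]
The last term tends to zero as $K\to\infty$, and by (\ref{bil}) it is at most $Ce^{-\sigma K}\|u(0)\|_\sigma^2$. The truncated equation is an ordinary differential equation in $L^2_K$ which conserves the norm of real solutions. The remaining claims follow by taking the limit and using induction on $n$.

(c) Build $X$ and $Y$ with $D_0$ in place of $D$. The term $\mu D_1\p^3$ is a multiplier of norm at most $|\mu|h$, and $|\mu|\e\le|\mu|h$. For small $\e_1$ the iteration converges, with $\|u\|_X\le C\e$, and the solution differs from the linear one by $O(|\mu|\e^2)$. This bounds $\|\p G^\mu\|$. Duhamel's formula gives $|\widehat{G^\mu}|\le C|\mu|\e^2$, which controls $|k|\le1$.

(d) Take $s=-1/2$. The operator $\Phi'(\phi)$ is the period map of
\[
w_\chi+Dw_{\theta\theta\theta}+6\p(u_\phi w)=0,\qquad\|e^{\sigma|k|}u_\phi\|_X\le C\e .
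\]
By (\ref{lin}) and (\ref{bil}), $\|e^gw\|_X\le C\|e^gw(0)\|_-$, and the first claim follows.

For the second, by density and symmetry we may assume that $w(0)$ has spectrum in $[2\ell,K']$ with $K'<\infty$. Let $I=[\ell,K'+\ell]$, and let $w_I$ solve the same problem with $\Pi_I$ in front of the last term. Since $u_\phi$ is real,
\[
\frac d{d\chi}\int_I|\hat w_I|^2\frac{dk}k=-12\operatorname{Re}\Big(i\int u_\phi|w_I|^2d\theta\Big)=0 .
\]
Thus $\tn{w_I(1)}=\tn{w(0)}$. Using (\ref{bil}) with $g=\sigma\min(\ell,\operatorname{dist}(k,[2\ell,K']))$, we find
\[
\|w-w_I\|_X\le C\|(1-\Pi_I)\p(u_\phi w)\|_Y\le Ce^{-\sigma\ell}\|w(0)\|_- .
\]
Finally $\tn v\le C(1+\ell^{-1/2})\|v\|_-$, which completes the proof. \hfill$\square$

\end{document}
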